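\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\vr}{\mathbf r}
\newcommand{\vs}{\mathbf s}
\newcommand{\ve}{\mathbf e}
\newcommand{\BA}{\mathbf{Bad}}
\newcommand{\FF}{\mathcal F}
\newcommand{\PP}{\mathcal P}
\newcommand{\WW}{\mathcal W}
\newcommand{\g}{\mathfrak g}
\newcommand{\uu}{\mathfrak u}
\newcommand{\vre}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title[Winning every modified Schmidt game]{Weighted badly approximable systems are winning for every modified Schmidt game}
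\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the set of weighted badly approximable matrices is winning for the modified Schmidt game induced by any one-parameter semigroup of linear contractions, and so are its sufficiently smooth images. For vectors and diagonal semigroups we find the exact range of winning parameters and the exact smoothness required. The proof uses a game in which the sets played have no prescribed shape, and it applies to bounded orbits on all homogeneous spaces of finite volume.
\end{abstract}
\maketitle

\section{Introduction}

Let $\vr\in\R^m$ and $\vs\in\R^n$ be \emph{weights}, that is, vectors with positive entries adding up to $1$. By Minkowski's theorem, for any matrix $Y\in\R^{m\times n}$ with rows $Y_i$, the quantity
$$\max_i|Y_i\mathbf q-p_i|^{1/r_i}\cdot\max_j|q_j|^{1/s_j},\qquad \mathbf p\in\Z^m,\ \mathbf q\in\Z^n\smallsetminus\{0\},$$
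is at most $1$ infinitely often. If its infimum is positive, $Y$ is called \emph{$(\vr,\vs)$-badly approximable}. The set of such matrices is denoted by $\BA(\vr,\vs)$, or by $\BA(\vr)\subset\R^m$ when $n=1$. Schmidt \cite{S1,S2} showed that for equal weights this null set is winning for his game played with nested balls.

To treat unequal weights, Kleinbock and Weiss \cite{KW1} replaced balls by translates of sets $\Phi_\tau(\Omega)$, where $\FF=\{\Phi_\tau=e^{\tau X}:\tau>0\}$ is a semigroup of linear contractions and $\Omega$ is a compact set with nonempty interior. At each move Alice increases $\tau$ by $a$, and Bob by $b$. This is the \emph{modified Schmidt game} (MSG) induced by $\FF$; see \S\ref{defs}. Their main theorem says that $\BA(\vr)$ is winning when $\Phi_\tau=\diag(e^{-(1+r_i)\tau})$. More precisely \cite[Theorem 4.2]{KW1}, if $\Omega$ is a cube then any $a>\max_i\frac{\log2}{1+r_i}$ works, also for images of $\BA(\vr)$ under affine maps whose linear part commutes with $\FF$. Matrices were treated in \cite{KW2}. In these results the game is tailored to the weights. For instance, \cite[\S5.6]{KW1} leaves undecided whether $\BA(\frac23,\frac13)$ is winning for the game attached to $(\frac13,\frac23)$.

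After the solution of Schmidt's conjecture in \cite{BPV}, attention returned to games played with balls. An \cite{An} proved that $\BA(\vr)$ is winning for Schmidt's game when $m=2$. The stronger \emph{hyperplane absolute winning} (HAW) property of \cite{BFKRW} was obtained in special cases in \cite{NS,GY}, for all $\BA(\vr)$ by Beresnevich, Nesharim and Yang \cite{BNY}, and recently for all $\BA(\vr,\vs)$ by Wu \cite{W1}; see \cite{DS} for manifolds. Thus for given weights two semigroups were known to work, the tailored one and the homotheties. We show that all of them do.

Call $(a,b)$ \emph{nondegenerate} if the complement of every affine hyperplane is $(a,b)$-winning. This holds for all $b$ once $a$ is large. Let $\kappa(\FF)\ge1$ be the ratio of the largest to the smallest of the numbers $|\operatorname{Re}\zeta|$, where $\zeta$ is an eigenvalue of $X$. For $\gamma\notin\N$, the class $C^\gamma$ is understood in the local H\"older sense.

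\begin{thm}\label{main}
Let $\vr,\vs$ be any weights, and let $\FF$ be any one-parameter semigroup of linear contractions of $\R^{m\times n}$. Then $\BA(\vr,\vs)$ is winning for the MSG induced by $\FF$. Moreover, $f\big(\BA(\vr,\vs)\big)$ is $(a,b)$-winning for every nondegenerate $(a,b)$ and every $C^\gamma$ diffeomorphism $f$ of $\R^{m\times n}$ with $\gamma>\kappa(\FF)$.
\end{thm}

In the setting of \cite{KW1}, both the parameters and the smoothness can be determined exactly.

\begin{thm}\label{sharp}
Consider the MSG on $\R^m$ with $\Omega=[-1,1]^m$ and $\Phi_\tau=\diag(e^{-\lambda_1\tau},\dots,e^{-\lambda_m\tau})$, where the $\lambda_i>0$ are arbitrary. Let $\vr$ be any weight.
\begin{itemize}
\item[(a)] $\BA(\vr)$ is $(a,b)$-winning if and only if
\begin{equation}\label{range}
2e^{-\lambda_ia}<1+e^{-\lambda_i(a+b)}\quad\text{for all }i.
\end{equation}
\item[(b)] Let $\gamma\ge1$. The images of $\BA(\vr)$ under all $C^\gamma$ diffeomorphisms are winning if and only if $\gamma>\kappa(\FF)$ or $\gamma=\kappa(\FF)\in\N$.
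\end{itemize}
\end{thm}

The HAW property is preserved by $C^1$ diffeomorphisms \cite{BFKRW}. So when the $\lambda_i$ are not all equal, part (b) produces HAW sets which are not winning for the MSG. In particular, Theorem \ref{main} is not a consequence of the HAW property.

Now let $G$ be a connected Lie group, $\Gamma$ a lattice in $G$, and $g_t=\exp(tA)$ a one-parameter subgroup. Let $\g^+$ be the sum of the generalized eigenspaces of $\ad A$ for eigenvalues with positive real part. The \emph{expanding horospherical subgroup} $H=\exp\g^+$ is nilpotent and simply connected. For $x\in G/\Gamma$ put
$$\mathcal B(x)=\big\{h\in H:\{g_thx:t\ge0\}\text{ is relatively compact}\big\}.$$

\begin{thm}\label{dyn}
For any $G,\Gamma,g_t$ and $x$, the set $\mathcal B(x)$ is either empty, or winning for the MSG induced by every one-parameter semigroup of contracting automorphisms of $H$. The second alternative holds if $\Ad g_t$ is diagonalizable over $\mathbb C$.
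\end{thm}

The dimension of these sets was studied in \cite{KM1}. For irreducible lattices in semisimple groups, the winning property for the particular semigroup $h\mapsto g_{-\tau}hg_\tau$ is \cite[Theorem 1.1]{KW2}. The HAW property for diagonalizable flows was conjectured in \cite{AGK} and proved by Wu \cite{W2}.

In \S\ref{game} we introduce a game in which Bob may choose sets of any shape, and state our strongest result, Theorem \ref{poly}. The three theorems above are deduced from it in \S\ref{contr}, and it is proved in \S\S\ref{core}--\ref{finish}. It also implies the HAW property, as explained in \S\ref{remarks}.

Several ingredients have precedents. Keeping polynomials large during a game goes back to \cite{S2}; see also the algebraic-set game of \cite{FKMS}. Lemma \ref{nondiv} is a game version of quantitative nondivergence \cite{KM2}. The use of auxiliary distortions of the lattice comes from \cite{BNY,W1,W2}. In \cite{W1,W2} the distortions are tied to a highest root direction, in which a ball always contains a long segment. Here no such direction is available. Instead we use the adjoint representation and build the distortions from Bob's own moves. This rests on passing from an almost invariant integer vector to a rational constraint on its stabilizer (Lemma \ref{arith}), an idea in the spirit of \cite{LMMS}.

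\section{The polynomial game}\label{game}

\subsection{The rules}
Let $\PP_d$ be the space of real polynomials of degree at most $d$ on $\R^N$. For a compact set $B$ and a scalar or vector valued polynomial $P$, write $\|P\|_B=\max_B\|P\|$ and $\osc_BP=\operatorname{diam}P(B)$.

Fix $d\ge1$ and $0<\beta<1$. Bob opens with a compact set $B_0\subset\R^N$ on which no nonzero element of $\PP_d$ vanishes identically. In round $k=0,1,\dots$ Alice \emph{names} a polynomial $P_k\in\PP_d$, and Bob chooses a nonempty compact set $B_{k+1}\subset B_k$ such that
\begin{itemize}
\item[(G1)] $|P_k|\ge\beta\|P_k\|_{B_k}$ everywhere on $B_{k+1}$;
\item[(G2)] $\|P\|_{B_{k+1}}\ge\beta\|P\|_{B_k}$ for all $P\in\PP_d$.
\end{itemize}
Alice may pass by naming the constant $1$. We say that $S\subset\R^N$ is \emph{$\PP_d$-winning} if for every $\beta$ she can ensure that either Bob is left without a move, or $\bigcap_kB_k\subset S$. Such a set is also $\PP_{d'}$-winning for all $d'>d$.

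\begin{thm}\label{poly}
{\rm(a)} $\BA(\vr,\vs)$ is $\PP_d$-winning for $d=4(m+n)^8$.

{\rm(b)} In exponential coordinates on $H$, the set $\mathcal B(x)$ is either empty or $\PP_d$-winning for $d=4(\dim G)^4$. It is nonempty if $\Ad g_t$ is diagonalizable over $\mathbb C$.
\end{thm}

\subsection{General properties}\label{general}
A countable intersection of $\PP_d$-winning sets $S_1,S_2,\dots$ is $\PP_d$-winning. Indeed, as in \cite{S1}, Alice plays for $S_i$, with parameter $\beta^{2^i}$, in the rounds $k$ with $k+1\equiv2^{i-1}\pmod{2^i}$.

Recall that every finite-dimensional normed space has an \emph{Auerbach basis}: a basis of unit vectors in which the coordinates of any vector are bounded by its norm.

\begin{lem}\label{extra}
In proving that a set is $\PP_d$-winning, one may assume that for all $k$ and all $P,Q\in\PP_d$,
\begin{itemize}
\item[(G3)] $\|PQ\|_{B_k}\ge\beta^2\|P\|_{B_k}\|Q\|_{B_k}$;
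\item[(G4)] $\osc_{B_{k+1}}P\le\frac13\osc_{B_k}P$.
\end{itemize}
\end{lem}

\begin{proof}
If Bob has a legal reply $B_{k+1}$ to $P$, then evaluating $PQ$ at a point of $B_{k+1}$ where $|Q|$ is largest gives (G3). So if (G3) ever fails, Alice wins at once.

To obtain (G4), she inserts a fixed number $R$ of auxiliary rounds after each move. Let $B$ be the current set, let $Q_1,\dots,Q_I$ be an Auerbach basis for the norm $\osc_B$ on $\PP_d/\R$, and put $\vre=1/(3I)$. For each $i$ she names the polynomials $Q_i-c$, with $c$ running through a $(\beta\vre/4)$-dense set of bounded size in the unit interval spanned by $Q_i(B)$. Let $B'$ be the resulting set.

If $\osc_{B'}Q_i>\vre$, then each $Q_i-c$ had norm greater than $\vre/2$ when it was named. Then $|Q_i-c|>\beta\vre/2$ on $B'$ for all $c$, which is impossible. Hence $\osc_{B'}Q_i\le\vre$ for all $i$, and $\osc_{B'}P\le\frac13\osc_BP$ for all $P$. The blocks of $R+1$ rounds thus satisfy (G1--4) with parameter $\beta^{R+1}$.
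\end{proof}

Whenever we construct a strategy for this game, we assume (G1--4) and that the play is infinite. Then $\bigcap_kB_k$ is a single point, the \emph{outcome} $y$. We put $M=\log(1/\beta)$ and, decreasing $\beta$, assume that $M\ge1$. Taking inner products with unit vectors shows that (G2) and (G4) also hold for polynomials with values in a Euclidean space.

\subsection{Nondivergence}
Let $Q_Y$, $Y\in\R^N$, be positive definite quadratic forms on $\R^D$ whose coefficients are polynomials in $Y$ of degree at most $d/D$. For a primitive subgroup $W\subset\Z^D$, let $P_W(Y)$ be the square of its covolume with respect to $Q_Y$, with $P_{\{0\}}=1$. This is a Gram determinant, so $P_W\in\PP_d$. Put
$$\varphi_k(W)=\tfrac12\log\|P_W\|_{B_k},\qquad\mu_k=\inf_{W\ne\{0\}}\varphi_k(W)/\rk W.$$

\begin{lem}\label{nondiv}
Let $p,T\in\N$, and suppose that $Q_Y\le e^TQ_{Y'}$ for all $Y,Y'\in B_{k_0}$. Alice has a procedure with the following property. If she devotes to it at least one of any $p$ consecutive rounds among $k_0,\dots,k_0+T-1$, then, however she plays in the other rounds,
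$$\tfrac12\log Q_y(\xi)\ge\mu_{k_0}-5D^2pM\quad\text{for all }\xi\in\Z^D\smallsetminus\{0\}.$$
\end{lem}

\begin{proof}
Put $\Delta=(Dp+1)M$ and $\theta(r)=\mu_{k_0}r-2\Delta r(D+1-r)$. Call $W\neq\{0\}$ \emph{critical} at stage $k$ if $\varphi_k(W)<\theta(\rk W)+\Delta$. No subgroup is critical at stage $k_0$, and a critical subgroup stays critical. The procedure is to name $P_W$ for a critical $W$ which it has not named before, and to pass if there is none. We claim that
\begin{equation}\label{profile}
\varphi_k(W)\ge\theta(\rk W)\quad\text{for all $W$ and }k_0\le k\le k_0+T.
\end{equation}
This is clear for $k=k_0$. Suppose it holds for some $k<k_0+T$.

Let $W,W'$ be primitive subgroups of ranks $r,r'$, neither containing the other. Let $W_-$ be their intersection and $W_+$ the saturation of their sum, of ranks $r_-$ and $r_+=r+r'-r_-$. One has $P_{W_-}P_{W_+}\le P_WP_{W'}$ pointwise \cite[Lemma 5.6]{EMM}. So (G3) gives
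\begin{align*}
\varphi_k(W)+\varphi_k(W')&\ge\theta(r_-)+\theta(r_+)-M\\
&=\theta(r)+\theta(r')+4\Delta(r-r_-)(r'-r_-)-M\\
&\ge\theta(r)+\theta(r')+2\Delta.
\end{align*}
Thus $W$ and $W'$ are not both critical. The critical subgroups therefore form a chain, and there are at most $D$ of them.

By (G2), $\varphi_k(W)$ drops by at most $M$ per round. This gives \eqref{profile} at stage $k+1$ for noncritical $W$. If $W$ first became critical at stage $k_1\le k$, then $\varphi_{k_1}(W)\ge\theta(\rk W)+\Delta-M$. It waits fewer than $Dp$ rounds without being named. Once it is named, (G1) limits the total further drop to $M$. Hence $\varphi_{k+1}(W)\ge\varphi_{k_1}(W)-DpM\ge\theta(\rk W)$, which proves \eqref{profile}.

Finally, let $\xi$ be primitive. The oscillation of $Y\mapsto Q_Y(\xi)$ on $B_{k_0}$ is at most $e^TQ_y(\xi)$. By (G4), $Q_Y(\xi)\le2Q_y(\xi)$ on $B_{k_0+T}$. Now apply \eqref{profile} to $\Z\xi$, noting that $\theta(1)\ge\mu_{k_0}-4D^2pM$.
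\end{proof}

\section{From polynomials to contracting automorphisms}\label{contr}

\subsection{Definitions}\label{defs}
Let $H$ be a simply connected nilpotent Lie group, identified with $\R^N$ by the exponential map. Let $\Phi_\tau=e^{\tau X}$ be a one-parameter group of automorphisms of $H$, contracting for $\tau>0$. Fix a compact set $\Omega\subset H$ with nonempty interior, and $a_*\ge0$ such that $\Omega$ contains a right translate of $\Phi_\tau(\Omega)$ for all $\tau>a_*$. In Theorem \ref{sharp} we take $a_*=0$.

Given $a,b>a_*$, Bob opens the MSG with a set $\Phi_\tau(\Omega)z$. In the first round Alice chooses inside it a right translate of $\Phi_{\tau+a}(\Omega)$, and Bob chooses inside hers a right translate of $\Phi_{\tau+a+b}(\Omega)$; later rounds are played in the same way. A set $S$ is \emph{$(a,b)$-winning} if Alice can force the point of intersection to lie in $S$. It is \emph{$a$-winning} if this holds for all $b>a_*$, and \emph{winning} if it is $a$-winning for some $a$. The \emph{chart} $w\mapsto\Phi_\tau(w)z$ identifies the game starting from $\Omega$ with the game starting from $\Phi_\tau(\Omega)z$.

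Call $(a,b)$ \emph{$d$-evasive} if there are $k\in\N$ and $c>0$ such that, for every $P\in\PP_d$, Alice can force in $k$ rounds starting from $\Omega$ that $|P|\ge c\|P\|_\Omega$ on Bob's set.

\begin{lem}\label{evasive}
{\rm(a)} For every $d$ there is $a_0$ such that all pairs $(a,b)$ with $a\ge a_0$ are $d$-evasive.

{\rm(b)} If $H$ is abelian, a nondegenerate pair is $d$-evasive for every $d$.
\end{lem}

\begin{proof}
(a) Fix a closed ball $U$ in the interior of $\Omega$, and $c>0$ with $\|P\|_U\ge2c\|P\|_\Omega$ on $\PP_d$. Alice plays $\Phi_a(\Omega)z$, where $z$ maximizes $|P|$ on $U$. This works for large $a$, since the unit sphere of $\PP_d$ is equicontinuous on $\Omega$.

(b) We first show that $(a,b)$ is $d$-evasive provided that $\{P\ne0\}$ is $(a,b)$-winning for every nonzero $P\in\PP_d$. The moves from $\Omega$ are parametrized by the compact sets $I_\tau=\{z:z+\Phi_\tau\Omega\subset\Omega\}$, $\tau=a,b$. Put
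\begin{gather*}
P_{z,z'}(w)=P(z+\Phi_az'+\Phi_{a+b}w),\\
u_0(P)=\min_\Omega|P|,\qquad u_{k+1}(P)=\max_{z\in I_a}\min_{z'\in I_b}u_k(P_{z,z'}).
\end{gather*}
Then $u_k(P)$ is the best lower bound for $|P|$ that Alice can force in $k$ rounds. It is continuous in $P$ and nondecreasing in $k$. Suppose that $u_k(P)=0$ for all $k$. For each $z$, the sets $\{z':u_k(P_{z,z'})=0\}$ are nonempty, compact and nested, so Bob can choose $z'$ in all of them. Repeating this, he forces the game to end at a zero of $P$, contrary to the assumption. Hence the increasing open sets $\{u_k>0\}$ cover the unit sphere of $\PP_d$, and compactness provides $k$ and $c$.

In particular, $(a,b)$ is $1$-evasive. It remains to show, by induction on $\deg P\ge2$, that $\{P\ne0\}$ is $(a,b)$-winning. Write $\R^N=\bigoplus E_\lambda$, where the eigenvalues of $X$ on $E_\lambda$ have real part $-\lambda$. Take the least $\lambda$ such that $\partial_vP\not\equiv0$ for some $v\in E_\lambda$. By induction, Alice can reach in finitely many rounds a set on which $|\partial_vP|$ is bounded below. She then waits until Bob's set is $z+\Phi_\tau\Omega$ with $\tau$ large.

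Fix $w_0\in\Omega$ and put $y_0=z+\Phi_\tau w_0$. Since $P$ is invariant under translations by $E_{\lambda'}$ for $\lambda'<\lambda$, Taylor's formula gives, for $w\in\Omega$,
\begin{gather*}
P(z+\Phi_\tau w)=P_1(w)+O(e^{-3\lambda\tau/2}),\\
P_1(w)=P(y_0)+\nabla P(y_0)\cdot\Phi_\tau(w-w_0).
\end{gather*}
The linear part of $P_1$ sends $\Phi_{-\tau}v$ to $\partial_vP(y_0)$, so $\|P_1\|_\Omega\gg e^{-5\lambda\tau/4}$. For large $\tau$, Alice avoids the zeros of $P$ by applying $1$-evasiveness to $P_1$.
\end{proof}

\subsection{Transfer of strategies}

\begin{prop}\label{transfer}
Let $S\subset H$ be $\PP_d$-winning.
\begin{itemize}
\item[(a)] $S$ is winning for the MSG induced by $\FF$.
\item[(b)] Let $H$ be abelian, $(a,b)$ nondegenerate, and $f$ a $C^\gamma$ diffeomorphism of $H$. Suppose that $\gamma>\kappa(\FF)$, or that $\gamma=\kappa(\FF)\in\N$ and $X$ is diagonal. Then $f(S)$ is $(a,b)$-winning.
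\end{itemize}
\end{prop}

\begin{proof}
(a) Charts are polynomial maps of degree at most $N$. Put $d'=dN$, and let $(a,b)$ be $d'$-evasive with constants $k,c$. The sets $\Omega'$ that Bob can reach from $\Omega$ in $k$ rounds belong to a compact family of translates of a set with nonempty interior. So there is $c'>0$ with $\|P\|_{\Omega'}\ge c'\|P\|_\Omega$ for all such $\Omega'$ and all $P\in\PP_{d'}$. Whenever her strategy for the polynomial game names $P$, Alice spends $k$ rounds of the MSG evading the composition of $P$ with the current chart. Every $k$th set of Bob then obeys (G1--2) with $\beta=\frac12\min(c,c')$, so she wins. Lemma \ref{evasive}(a) finishes the proof.

(b) Alice applies her strategy to the $f^{-1}$-images of Bob's sets, after waiting until $\tau$ is large. Let $z+\Phi_\tau\Omega$ be the current set, and let $\mathcal T$ be the Taylor polynomial of $v\mapsto f^{-1}(z+v)$ at $0$ of degree $\lfloor\gamma\rfloor$. On $\Phi_\tau\Omega$ the remainder is $O(\|\Phi_\tau\|^\gamma)$, and it is $o(\|\Phi_\tau\|^\gamma)$ if $\gamma\in\N$. Under either hypothesis it is $o(\|\Phi_{-\tau}\|^{-1})$ as $\tau\to\infty$. Since $z$ stays in a compact set, $\mathcal T$ has a local inverse with uniform Lipschitz constant on a neighborhood of uniform size. Therefore
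$$f^{-1}(z+\Phi_\tau w)=\mathcal T\big(\Phi_\tau(w+o(1))\big)\quad\text{uniformly in $z$ and }w\in\Omega.$$
Put $d'=d\lfloor\gamma\rfloor$ and $\tilde P=P\circ\mathcal T\circ\Phi_\tau\in\PP_{d'}$. It follows that, uniformly in $P\in\PP_d$ and $w\in\Omega$,
$$\big|P\big(f^{-1}(z+\Phi_\tau w)\big)-\tilde P(w)\big|=o(1)\,\|\tilde P\|_\Omega.$$
By Lemma \ref{evasive}(b), $(a,b)$ is $d'$-evasive. Alice proceeds as in (a), evading $\tilde P$ when her strategy names $P$. For large $\tau$, (G1--2) again hold with $\beta=\frac12\min(c,c')$.
\end{proof}

Theorems \ref{main} and \ref{dyn} follow from this proposition and Theorem \ref{poly}.

\subsection{Sharpness}

\begin{proof}[Proof of Theorem \ref{sharp}]
(a) Suppose Bob's box has half-sides $\rho_i$. In the next round Alice can move the $i$th coordinate of the center by up to $(1-e^{-\lambda_ia})\rho_i$, and then Bob can move it by up to $e^{-\lambda_ia}(1-e^{-\lambda_ib})\rho_i$. Condition \eqref{range} says that the first amount is larger.

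Assume \eqref{range}, and let $P$ be a nonconstant affine function, with its sign chosen so that $P\ge0$ at the initial center. If Alice always moves to a corner where $P$ is largest, the value of $P$ at the center strictly increases in every round. So $(a,b)$ is nondegenerate, and Theorem \ref{main} applies.

If \eqref{range} fails for some $i$, Bob can keep the $i$th coordinate of his centers equal to $0$. But $\BA(\vr)$ misses the hyperplane $\{x_i=0\}$, by Minkowski's theorem applied to the other coordinates, whose weights add up to less than $1$.

(b) Sufficiency is contained in Proposition \ref{transfer}(b). Write $\kappa=\kappa(\FF)$, and suppose that $1\le\gamma<\kappa$ or $\gamma=\kappa\notin\N$. Number the coordinates so that $\kappa=\lambda_m/\lambda_1>1$.

For $a\in\N$, choose a finite set $\Sigma$ in the interior of $\Omega$, with distinct first coordinates, which meets the concentric half-size box of every translate of $\Phi_a\Omega$ in $\Omega$. Take $b$ so large that the boxes $z+\Phi_{a+b}\Omega$, $z\in\Sigma$, lie in $\Omega$ and have disjoint projections to the first axis, and that each move of Alice from $\Omega$ contains one of them. Opening with $\Omega+3a\ve_1$, Bob can force the game to end in $\Lambda_a+3a\ve_1$, where $\Lambda_a$ is the attractor of the maps $w\mapsto z+\Phi_{a+b}w$, $z\in\Sigma$.

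If the codings of $x,x'\in\Lambda_a$ first differ at place $j+1$, then
$$|x_1-x_1'|\gg e^{-\lambda_1(a+b)j},\qquad|x_m-x_m'|\ll e^{-\lambda_m(a+b)j}.$$
Thus $|x_m-x_m'|\ll|x_1-x_1'|^\kappa$ on $\Lambda_a$. By Whitney's extension theorem, with all derivatives prescribed to be zero, there is $\phi\in C^\gamma(\R)$ such that all the sets $\Lambda_a+3a\ve_1$ lie in $\{x_m=\phi(x_1)\}$. Put $f(x)=x+\phi(x_1)\ve_m$. This hypersurface is $f(\{x_m=0\})$, so it misses $f(\BA(\vr))$. Hence $f(\BA(\vr))$ is not $a$-winning for any $a\in\N$. In this game an $a$-winning set is $a'$-winning for all $a'>a$, since Alice can follow her $(a,b+a'-a)$-strategy and shrink each of her boxes further. So $f(\BA(\vr))$ is not winning.
\end{proof}

\section{A strategy on arithmetic quotients}\label{core}

\subsection{The set-up}\label{setup}
Let $\g$ be a real semisimple Lie algebra of dimension $D$. Let $\g_\Z$ be a lattice in $\g$, closed under the bracket, such that the Lie algebra $\g_\Z\otimes\Q$ is simple. Fix an inner product for which $\g_\Z$ has covolume $1$, and let $\g_\Z^*\subset\g^*$ be the dual lattice. The group $G=\operatorname{Aut}(\g)^\circ$ acts on $\g$ and $\g^*$ preserving volume, and it acts on $V=\bigoplus_{r=1}^{D-1}\bigwedge^r\g^*$. We write $Z\cdot v$ for the derived action of $Z\in\g$ on $V$.

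Let $\WW\subset V$ be the set of wedge products of bases of proper nonzero primitive subgroups of $\g_\Z^*$. The annihilator of a $\g$-invariant rational subspace of $\g^*$ is a rational ideal. Hence
\begin{equation}\label{noninv}
\g\cdot v\ne\{0\}\quad\text{for all }v\in\WW.
\end{equation}
Let $g_t=\exp(tA)$ and $\g^+$ be as in the introduction. Fix a nonzero linear map $\pi:\R^N\to\g^+$ and $x\in G$, and put
$$\psi_t(Y)=g_t\exp(\pi Y)x.$$
This is a polynomial in $Y$, of degree at most $D$ as an operator on $\g^*$ and at most $D^2$ as an operator on $V$.

\begin{thm}\label{arithmetic}
Suppose that there are $c,\delta>0$ such that
\begin{equation}\label{exp}
\max_{\|Y\|\le1}\|\psi_t(Y)v\|\ge ce^{\delta t}\quad\text{for all }t\ge0,\ v\in\WW.
\end{equation}
Then the set of $Y$ with $\inf\{\|\psi_t(Y)\xi\|:t\ge0,\ \xi\in\g_\Z^*\smallsetminus\{0\}\}>0$ is $\PP_d$-winning for $d=4D^4$.
\end{thm}

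The proof occupies the rest of this section. Rescaling time, assume that $\|g_t\|\le e^{|t|}$ on $\g$ and on $V$, and that $\delta\le1$. Implied constants depend only on the data above, on $\beta$ and on $B_0$. Define
\begin{align*}
Z_t(Y,Y')&=\log\big(\psi_t(Y)\psi_t(Y')^{-1}\big),&\ell(t,k)&=\log\max_{Y,Y'\in B_k}\|Z_t(Y,Y')\|,\\
|v|_{t,k}&=\max_{Y\in B_k}\|\psi_t(Y)v\|,&\omega(t,k)&=\log\inf_{v\in\WW}|v|_{t,k}.
\end{align*}
Thus $\ell(t,k)$ measures the size of $B_k$ at time $t$. Alice's aim is to keep $\omega$ above a fixed multiple of $\ell$ whenever $\ell$ is large.

Note that $Z_t=g_tZ_0$ is a $\g^+$-valued polynomial of degree at most $D$. Both $\ell$ and $\omega$ are $1$-Lipschitz in $t$, and $\ell(t,k)\to-\infty$ as $k\to\infty$. By (G2), applied to each variable in turn in the case of $\ell$,
\begin{equation}\label{steps}
0\le\ell(t,k)-\ell(t,k+1)\le2M,\quad\ 0\le\omega(t,k)-\omega(t,k+1)\le M.
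\end{equation}
Since $g_t$ expands $\g^+$, there is $\lambda>0$ such that
\begin{equation}\label{growth}
\ell(t',k)\ge\ell(t,k)+\lambda(t'-t)-O(1)\quad\text{for }t'\ge t.
\end{equation}
Finally, $\|\cdot\|_{B_0}$ is a norm on $\PP_d$, so \eqref{exp} gives
\begin{equation}\label{start}
\omega(t,0)\ge\delta t-O(1)\ge\delta\,\ell(t,0)-O(1)\quad\text{for }t\ge0.
\end{equation}

\subsection{Two lemmas}
The following seminorm on $\g$ depends on the outcome $y$, and is used only in the analysis of a completed play:
$$\nu_{t,k}(Z)=\max_{v\in V\smallsetminus\{0\}}\|Z\cdot\psi_t(y)v\|\big/|v|_{t,k}.$$
It is nondecreasing in $k$, and $\nu_{t,k}(Z)\ll\|Z\|$ because $y\in B_k$. A direction in which it is small will serve in place of a long segment in $\psi_t(B_k)$.

\begin{lem}\label{long}
If $\ell(t,k)>0$, there is $Z\ne0$ with $\nu_{t,k}(Z)\ll e^{-\ell(t,k)/(2M)}\|Z\|$.
\end{lem}

\begin{proof}
Let $k'$ be the first stage with $\ell(t,k')\le0$. By \eqref{steps}, $\ell(t,k')\ge-2M$ and $k'-k\ge\ell(t,k)/(2M)$. Choose $Y\in B_{k'}$ for which $Z=Z_t(Y,y)$ has the largest norm. Since
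$$\exp Z_t(Y_1,Y_2)=\exp Z_t(Y_1,y)\exp\big(-Z_t(Y_2,y)\big),$$
the Campbell--Hausdorff formula shows that $1\ll\|Z\|\le1$. For $v\in V$, (G4) gives
$$\|(\exp Z-1)\psi_t(y)v\|=\|\psi_t(Y)v-\psi_t(y)v\|\le2\cdot3^{k-k'}|v|_{t,k}.$$
As $Z$ acts nilpotently on $V$, we have $Z=F(Z)(\exp Z-1)$, where $F$ is a fixed truncation of the series $z/(e^z-1)$. Hence $\nu_{t,k}(Z)\ll e^{k-k'}$.
\end{proof}

\begin{lem}\label{arith}
Let $g\in G$, $U\in\g$, $0<\rho\le1$ and $R>0$. Suppose that every nonzero $\xi\in g\g_\Z^*$ satisfies $\|\xi\|\ge\rho$ and $\|\xi\|^2+\xi(U)^2\ge R^2$. Then
$$\|gv\|+\|U\cdot gv\|\gg\rho^DR\quad\text{for all }v\in\WW.$$
\end{lem}

\begin{proof}
By Mahler's transference inequality for successive minima, $g\g_\Z$ contains linearly independent vectors $X_1,\dots,X_D$ of norm $O(1/\rho)$. Let $v\in\WW\cap\bigwedge^r\g^*$. By \eqref{noninv}, there are indices $i_1,\dots,i_r$ for which the linear form
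$$\xi(Z)=\langle Z\cdot gv,\ X_{i_1}\wedge\dots\wedge X_{i_r}\rangle$$
on $\g$ is nonzero. For $Z'\in\g_\Z$ we have $(gZ')\cdot gv=g(Z'\cdot v)\in\bigwedge^rg\g_\Z^*$. So $\xi$ is integral on $g\g_\Z$, that is, $\xi\in g\g_\Z^*$. The conclusion follows from $\|\xi\|\ll\rho^{-D}\|gv\|$ and $|\xi(U)|\ll\rho^{-D}\|U\cdot gv\|$.
\end{proof}

\subsection{The strategy}
Put $\eta=\delta D^{-4D}$ and $K=2/\eta$; since $D\ge3$, we have $K>2^{10}$. Let $L_0$ be large. No implied constant will depend on $L_0$. For $j\ge0$ put
$$L_j=K^jL_0,\qquad\sigma_j=\lceil L_j^{9/10}\rceil,$$
and write $L,\sigma$ when $j$ is understood. A \emph{checkpoint of level $j$} is a pair $(t,k)$ of nonnegative multiples of $\sigma$ such that
$$8ML\le\ell(t,k)\le24MKL.$$

At a checkpoint Alice takes an Auerbach basis $(v_i)$ of $V$ for the norm $|\cdot|_{t,k}$, and considers the quadratic forms
$$q_Y(Z)=e^{-8L}\|Z\|^2+\sum_i\|Z\cdot\psi_t(Y)v_i\|^2$$
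on $\g$. We view them as symmetric matrices in an orthonormal basis $\ve_1,\dots,\ve_D$. For $Y\in B_k$, the eigenvalues of $q_Y$ lie between $e^{-8L}$ and $O(1)$. The \emph{test fields} of the checkpoint are $U\equiv0$ and
$$U(Y)=e^s\adj(q_Y)\ve_i,\qquad1\le i\le D,\quad s\in\sigma\Z\cap[0,9DL],$$
where $\adj$ denotes the adjugate matrix. For each test field, Alice starts in round $k$ the procedure of Lemma \ref{nondiv} for the lattice $\g_\Z^*\cong\Z^D$ and the forms
\begin{equation}\label{forms}
Q_Y(\xi)=\|\psi_t(Y)\xi\|^2+\langle\psi_t(Y)\xi,U(Y)\rangle^2.
\end{equation}

The degree of $U$ is at most $2D^2(D-1)$, so the coefficients of $Q_Y$ have degree at most $4D^3=d/D$. For $Y,Y'\in B_k$, both $U(Y)$ and the unipotent operator $\exp Z_t(Y,Y')$ have norm at most $e^{O(L)}$. Hence the lemma applies with a duration $T=O(L)$ common to all procedures of level $j$.

These procedures must share the rounds. One of level $j$ which is running in a given round was started at one of $O(L^{1/10})$ stages $k$. For each $k$ there are $O(L^{1/10})$ values of $t$, by \eqref{growth}, and each checkpoint has $O(L^{1/10})$ test fields. So at most $J=O(L^{3/10})$ procedures of level $j$ run at once.

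Alice reserves for level $j$ the rounds $k$ for which $k+1$ is an odd multiple of $2^j$, and divides them cyclically into $J$ classes. Each procedure receives a free class when it starts and keeps it until it ends. She passes in unused rounds. Since $2^j\le L^{1/10}$, Lemma \ref{nondiv} applies with $p=2^{j+1}J=O(L^{2/5})$. Its error term is therefore $O(\sigma)$. This completes the description of the strategy.

\subsection{Analysis of the outcome}
Fix an infinite play in which Alice follows this strategy. For a given level and a given $t$, consider the symmetric convex bodies
$$C_k=\{Z\in\g:\nu_{t,k}(Z)\le1,\ \|Z\|\le e^{3L}\}.$$
They decrease with $k$ and contain a ball of fixed radius, so
\begin{equation}\label{volume}
1\ll\vol C_k\ll e^{3DL}.
\end{equation}

\begin{lem}\label{check}
Let $(t,k)$ be a checkpoint with $\omega(t,k)\ge0$.
\begin{itemize}
\item[(a)] Every nonzero vector of $\psi_t(y)\g_\Z^*$ has norm at least $e^{-O(\sigma)}$.
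\item[(b)] There is a nonzero $U\in e^{-L}C_k$ such that, for every $k'\ge k$ with $U\in C_{k'}$,
$$\omega(t,k')\ge\min\big(\omega(t,k),L\big)/D-O(\sigma).$$
\end{itemize}
\end{lem}

\begin{proof}
For the forms \eqref{forms}, every proper nonzero primitive $W$ has $\varphi_k(W)\ge\omega(t,k)$, while the whole lattice has $P_W(Y)=1+\|U(Y)\|^2$. In particular $\mu_k\ge0$. Part (a) is then Lemma \ref{nondiv} for the zero field.

For (b), write $\nu=\nu_{t,k}$. The Auerbach property gives $q_y(Z)\asymp e^{-8L}\|Z\|^2+\nu(Z)^2$. By Lemma \ref{long}, the least eigenvalue of $q_y$ is $\asymp e^{-8L}$. So $(q_y^{-1})_{ii}\asymp e^{8L}$ for some $i$. The vector $Z=q_y^{-1}\ve_i$ satisfies
$$\|Z\|\ge(q_y^{-1})_{ii}\gg e^{8L},\qquad\nu(Z)^2\ll q_y(Z)=(q_y^{-1})_{ii}\le e^{8L}.$$
Thus $\nu(Z)\le e^{-3L}\|Z\|$ if $L_0$ is large. The vector $\adj(q_y)\ve_i$ is proportional to $Z$, and its norm lies between $e^{-8(D-1)L}$ and $O(1)$. Hence some test field takes at $y$ a value $U$ with
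$$e^L\le\|U\|\le e^{2L},\qquad\nu(U)\le e^{-L}.$$
In particular $e^LU\in C_k$. Since $y\in B_k$, for this field $\varphi_k(\g_\Z^*)\ge L$, and so $\mu_k\ge\min(\omega(t,k),L)/D$.

By (a) and Lemma \ref{nondiv}, we may apply Lemma \ref{arith} with $g=\psi_t(y)$, $\rho=e^{-O(\sigma)}$ and $R=e^{\mu_k-O(\sigma)}$. If $U\in C_{k'}$, then $\|gv\|+\|U\cdot gv\|\le2|v|_{t,k'}$ for all $v$, and (b) follows.
\end{proof}

Each use of (b) loses a factor $D$. The next proof shows that the number of uses needed at one level is bounded independently of $K$. The total loss is then recovered when passing from one level to the next.

\begin{prop}\label{induction}
If $t\ge0$ and $\ell(t,k)\ge16ML_j$, then $\omega(t,k)\ge\eta L_j$.
\end{prop}

\begin{proof}
We use strong induction on $k$, for all $t$ and $j$ at once. We may take $j$ maximal, so that $\ell(t,k)<16MKL$. Round $t$ and $k$ down to multiples $t',k'$ of $\sigma$. This changes $\ell$ and $\omega$ by $O(\sigma)$, so $(t',k')$ is a checkpoint of level $j$. Let $k_0$ be the least stage for which $(t',k_0)$ is such a checkpoint. By monotonicity of $\ell$, every multiple of $\sigma$ between $k_0$ and $k'$ gives a checkpoint as well.

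We claim that $\omega(t',k_0)\ge\delta L$. If $k_0=0$, this follows from \eqref{start}. Otherwise $\ell(t',k_0-\sigma)>24MKL\ge16ML_{j+1}$, and the induction hypothesis and \eqref{steps} give
$$\omega(t',k_0)\ge\eta L_{j+1}-M\sigma=2L-M\sigma\ge\delta L.$$

We now define $k_0<k_1<\dots\le k'$, using the bodies $C_k$ at time $t'$. Given $k_i$ with $\omega(t',k_i)\ge0$, let $U_i$ be the vector from Lemma \ref{check}(b). If $U_i\in C_{k'}$, stop. Otherwise let $k_{i+1}$ be the first multiple of $\sigma$ after $k_i$ with $U_i\notin C_{k_{i+1}}$. The bound of the lemma at stage $k_{i+1}-\sigma$, together with \eqref{steps}, gives
$$\omega(t',k_{i+1})\ge\min\big(\omega(t',k_i),L\big)/D-O(\sigma).$$
Thus $\omega(t',k_i)\ge\delta D^{-i}L-O(\sigma)\ge0$ as long as $i\le3D+1$.

Suppose that $k_{i+1}$ is defined, and let $\Pi$ be the orthogonal projection along $U_i$. The longest chord of a symmetric convex body in a given direction passes through the origin. Also, the Steiner symmetral of $C_{k_i}$ in the direction $U_i$ contains the double cone over $\Pi C_{k_i}$ with vertices $\pm e^LU_i$. Therefore
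$$\vol C_{k_{i+1}}\le2\|U_i\|\vol\Pi C_{k_{i+1}}\le2\|U_i\|\vol\Pi C_{k_i}\le De^{-L}\vol C_{k_i}.$$
By \eqref{volume}, if $L_0$ is large the construction stops at some $i\le3D$. One more application of Lemma \ref{check}(b) yields
$$\omega(t,k)\ge\omega(t',k')-O(\sigma)\ge\delta D^{-3D-1}L-O(\sigma)\ge\eta L.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{arithmetic}]
Let $t$ be a large multiple of $\sigma_0$. By \eqref{growth}, $\ell(t,0)\ge16ML_0$. Let $k$ be the last multiple of $\sigma_0$ with $\ell(t,k)\ge16ML_0$. Then $(t,k)$ is a checkpoint of level $0$ by \eqref{steps}, and $\omega(t,k)\ge0$ by Proposition \ref{induction}. Lemma \ref{check}(a) bounds the nonzero vectors of $\psi_t(y)\g_\Z^*$ from below, independently of $t$. Every $t\ge0$ is within a bounded distance of such a time.
\end{proof}

\section{Bounded trajectories are winning}\label{finish}

\subsection{A criterion for expansion}
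Keep the notation of \S\ref{setup}. Let $A_h$ be the hyperbolic part in the real Jordan decomposition of $A$.

\begin{lem}\label{criterion}
Suppose that $\uu=\pi(\R^N)$ is a subalgebra normalized by $A_h$. Let $\g_1$ be the ideal generated by $A_h$, and put $V_1=\g_1\cdot V$. If $A_h$ has only positive eigenvalues on $\{v\in V_1:\uu\cdot v=0\}$, then \eqref{exp} holds.
\end{lem}

\begin{proof}
We have a $G$-invariant decomposition $V=V_0\oplus V_1$, where $\g_1$ kills $V_0$. Write $v=v_0+v_1$ accordingly, and let $F_t(v)$ be the maximum in \eqref{exp}. Let $\pr$ be the spectral projection of $V$ onto the sum of the positive eigenspaces of $A_h$. It commutes with $g_t$.

For nonzero $w\in V_1$, the span of $\exp(\uu)w$ contains a nonzero vector killed by $\uu$, by Engel's theorem. So the polynomial $\pr(\exp(\pi Y)w)$ is nonzero, and its maximum over $\|Y\|\le1$ is a norm on $V_1$. It follows that $F_t(v)\gg e^{\delta_1t}\|v_1\|$ for some $\delta_1>0$. On $V_0$ the eigenvalues of $A$ are purely imaginary. Hence also $F_t(v)\gg_\vre e^{-\vre t}\|v\|$ for every $\vre>0$.

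Since $\g\otimes\mathbb C$ has finitely many ideals, $\g_1$ has a basis whose coordinates with respect to $\g_\Z$ are algebraic. Its Galois conjugates span $\g\otimes\mathbb C$, because $\g_\Z\otimes\Q$ is simple. So by \eqref{noninv}, each $v\in\WW$ satisfies $Z\cdot v\ne0$ for some $Z$ in this basis. Liouville's inequality gives $\|v_1\|\gg\|Z\cdot v\|\gg\|v\|^{-C}$ for a constant $C$. Combining the two bounds for $F_t$, we get $F_t(v)^{C+1}\gg_\vre e^{(\delta_1-C\vre)t}$. Now take $\vre$ small.
\end{proof}

\subsection{Systems of linear forms}

\begin{proof}[Proof of Theorem \ref{poly}(a)]
Take $\g=\mathfrak{sl}_{m+n}(\R)$, $\g_\Z=\mathfrak{sl}_{m+n}(\Z)$, $A=\diag(\vr,-\vs)$ and $x=1$. Let $\pi$ place $Y$ in the upper right block. Then $\g_1=\g$, and $\uu$ is spanned by the matrix units $E_{i,m+j}$. With $H_{ij}=E_{ii}-E_{m+j,m+j}$ we have $A=\sum r_is_jH_{ij}$.

The subspace of $V_1$ killed by $\uu$ is spanned by weight vectors for the diagonal matrices. Let $v$ be one of them, of weight $\chi$. By the representation theory of $\mathfrak{sl}_2$, $\chi(H_{ij})\ge0$, with equality only if $E_{m+j,i}$ also kills $v$. The matrices $E_{i,m+j},E_{m+j,i}$ generate $\g$, so equality cannot hold for all $i,j$. Thus $\chi(A)>0$, and Lemma \ref{criterion} gives \eqref{exp}.

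Let $Y$ lie in the set given by Theorem \ref{arithmetic}. By Mahler's compactness criterion and duality, the nonzero vectors of $\psi_t(Y)\g_\Z$ are bounded below uniformly in $t\ge0$. Let $w$ be a primitive vector of $\Lambda_t=e^{tA}e^{\pi Y}\Z^{m+n}$ with $\|w\|\le1$. The vectors of $\Lambda_t^*$ orthogonal to $w$ form a lattice of covolume $\|w\|$, so some nonzero one, $w'$, has norm $O(1)$. Then $w\otimes w'\in\psi_t(Y)\g_\Z$ has norm $O(\|w\|)$. Hence the lattices $\Lambda_t$, $t\ge0$, stay in a compact set. By the weighted Dani correspondence \cite{K}, this means that $Y\in\BA(\vr,\vs)$.
\end{proof}

\subsection{Rank one}
Lattices in rank one groups need not be arithmetic, but there the usual one-cusp-at-a-time argument, as in \cite{KW2}, adapts directly.

\begin{prop}\label{rankone}
Let $G$ be a connected centerfree simple Lie group of real rank one and dimension $D$, and let $\Gamma$ be a nonuniform lattice. Define $\psi_t$ as in \S\ref{setup}, with $\pi\ne0$. Then the set of $Y$ for which $\{\psi_t(Y)\Gamma:t\ge0\}$ is relatively compact is $\PP_d$-winning for $d=4D^4$.
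\end{prop}

\begin{proof}
Let $V=\bigwedge^{\dim\g^+}\g$. Let $v^\pm\in V$ represent $\g^+$ and the opposite subalgebra $\g^-$. By Garland--Raghunathan reduction theory, in the form of \cite[Proposition 3.1]{KW2}, there are $\WW\subset Gv^+$ and $\vre_0>0$ with two properties:
\begin{itemize}
\item $E\subset G$ is relatively compact modulo $\Gamma$ if and only if $\|gv\|$ is bounded below for $g\in E$, $v\in\WW$;
\item for each $g\in G$, at most one $v\in\WW$ up to sign has $\|gv\|<\vre_0$.
\end{itemize}
Define $\ell$, $|\cdot|_{t,k}$ and $\omega$ as before, using this $V$ and $\WW$. Then \eqref{steps} and \eqref{growth} still hold.

Let $\pr$ be the spectral projection onto $\R v^+$, the top eigenspace of $A_h$. By the Bruhat decomposition, the compact $G$-orbit of the line $\R v^+$ consists of $\R v^-$ and the lines $\exp(Z')\R v^+$, $Z'\in\g^-$. Among these, $\pr$ vanishes only on $\R v^-$, and this line is moved by $\exp Z$ for each nonzero $Z\in\g^+$. By compactness,
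\begin{equation}\label{bruhat}
\|\pr w\|+\|\pr(\exp(Z)w)\|\gg\|w\|
\end{equation}
for $w\in Gv^+$ and $Z\in\g^+$ with $e^{-2M}\le\|Z\|\le1$.

Let $k(t)$ be the first stage with $\ell(t,k)\le0$. For large $t$ we have $\ell(t,k(t))\ge-2M$, and $\|\psi_t(Y)v\|\asymp|v|_{t,k(t)}$ for all $Y\in B_{k(t)}$. Apply \eqref{bruhat} to the largest $Z_t(Y,Y')$ with $Y,Y'\in B_{k(t)}$. Since $g_T$ commutes with $\pr$ and expands $v^+$ exponentially, we can fix $T$ such that for all large $t$,
$$k(t+T)\ge k(t),\qquad\omega(t+T,k(t))\ge\omega(t,k(t))+M.$$

Let $t$ run through the large multiples of $T$. In the rounds $k(t)\le k<k(t+T)$, as soon as some $v\in\WW$ has $|v|_{t+T,k}<\vre_0$, Alice names $\|\psi_{t+T}(\cdot)v\|^2$. Up to sign, no second such vector can appear. So (G1--2) give
\begin{align*}
\omega(t+T,k(t+T))&\ge\min\big(\omega(t+T,k(t)),\,\log\vre_0-M\big)-M\\
&\ge\min\big(\omega(t,k(t)),\,\log\vre_0-2M\big).
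\end{align*}
Thus $\omega(t,k(t))$ is bounded below along these times, and the trajectory of the outcome is relatively compact.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem \ref{poly}(b)]
We use the standard reduction obtained by dividing by the amenable radical and the center, and splitting the image of $\Gamma$ into irreducible factors; see \cite{BQ}, \cite[Theorem 5.22]{R} and \cite[\S5]{KM1}. It provides a surjective homomorphism from $G$ onto a finite product of connected centerfree semisimple groups $G_i$ without compact factors, and irreducible lattices $\Gamma_i\subset G_i$, with the following property. A subset of $G$ is relatively compact modulo $\Gamma$ if and only if its projection to each $G_i$ is relatively compact modulo $\Gamma_i$. The differential $\pi_i$ of the $i$th projection maps $\g^+$ onto $\g_i^+$.

If $\Gamma_i$ is cocompact or $\g_i^+=0$, then boundedness in the $i$th factor does not depend on $h$. Should it fail for such a factor, $\mathcal B(x)$ is empty. This cannot happen if $\Ad g_t$ is diagonalizable, because then $\g_i^+=0$ forces the projection of $\{g_t\}$ to be relatively compact. By \S\ref{general}, it suffices to show that each remaining factor imposes a $\PP_d$-winning condition. For factors of real rank one this is Proposition \ref{rankone}.

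In a factor of higher rank, we drop the index $i$. By Margulis' arithmeticity theorem for nonuniform irreducible lattices \cite[Chapter IX]{M}, $\Gamma$ is commensurable with the stabilizer $\Gamma'$ of a lattice $\g_\Z$ as in \S\ref{setup}. The map $g\Gamma'\mapsto g\g_\Z^*$ into the space of lattices is proper \cite[Theorem 1.13]{R}. So by Mahler's criterion and Theorem \ref{arithmetic}, it only remains to check the hypothesis of Lemma \ref{criterion} for $\uu=\g^+$.

Suppose that $v\in V_1$ is killed by $\g^+$ and that $A_h\cdot v=\chi v$ with $\chi\le0$. By the Poincar\'e--Birkhoff--Witt theorem, all eigenvalues of $A_h$ on the $\g$-module generated by $v$ are at most $\chi$. Their sum is zero, since $\g$ is semisimple. So $A_h$, and with it $\g_1$, acts trivially on this module. Hence $v\in V_0\cap V_1=\{0\}$, as required.
\end{proof}

\section{Concluding remarks}\label{remarks}

\subsection{The hyperplane absolute game}
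In this game Bob plays Euclidean balls. From his ball of radius $\rho$ Alice deletes the $\beta\rho$-neighborhood of a hyperplane, and his next ball has radius at least $\beta\rho$. Every $\PP_d$-winning set is HAW, so Theorem \ref{poly} contains the HAW property of $\BA(\vr,\vs)$ and of $\mathcal B(x)$ proved in \cite{BNY,W1,W2}.

As in Proposition \ref{transfer}(a), it suffices to force $|P|\gg\|P\|_B$ in boundedly many rounds. This is a known argument (compare \cite{S2,FKMS}), which we recall. Normalize so that $B$ is the unit ball and $\|P\|_B=1$. If $\|\nabla P\|_B\le\frac14$, then $|P|\ge\frac12$ on $B$. Otherwise, by induction on the degree, Alice first forces $\|\nabla P\|\ge c$. By deleting hyperplanes through the center she then makes the radius $\rho$ small compared with $c\beta$. Finally she deletes the zero set of the linearization of $P$ at the center, which leaves $|P|\ge c\beta\rho-O(\rho^2)\gg1$.

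\subsection{Shapes chosen by Bob}
The shapes need not be fixed in advance. Suppose that Alice chooses inside Bob's convex body a homothetic copy with ratio $\alpha$. Bob replies with any convex body inside hers whose relative volume is at least $\beta$. There is $\alpha=\alpha(m,n)>0$ such that, for every $\beta$, Alice can end this game in any countable intersection of sets $\BA(\vr,\vs)$.

Indeed, by John's theorem one may assume that Bob's body lies between concentric balls of radii $1$ and $mn$. Alice centers her homothety at a point where $|P|$ is largest, which gives (G1) for small $\alpha$. Bob's reply contains a ball of radius bounded below, which gives (G2).

\subsection{The parameter range for matrices}
Theorem \ref{sharp} uses the fact that $\BA(\vr)$ misses a hyperplane. For $\min(m,n)\ge2$ we have shown only that nondegeneracy of $(a,b)$ and the bound $\gamma>\kappa(\FF)$ are sufficient. We have not determined whether they can be relaxed in that case.

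\end{document}
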